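\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\title{Integrality of the adjoint Reidemeister torsion and TQFTs of small 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

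\begin{document}
\begin{abstract}
The Gang--Kim--Yoon integrality conjecture predicts that the $(g-1)$-st powers of the adjoint Reidemeister torsions of a 3-manifold add up to an integer. We prove it in every genus $g\ge1$ for all small knots and all slopes, and for all non-Haken $\Z/2$-homology spheres. We show that integrality fails for an infinite family of closed hyperbolic Haken manifolds. We also show that the torsion generates the different of the character ring over $\Z$. As a result, a small knot with generically reduced character variety defines a two-dimensional TQFT over $\Z$, which extends the Frobenius algebra found by March\'e and Yoon for two-bridge knots.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected oriented 3-manifold, either closed or bounded by a torus, and let $\rho:\pi_1(M)\to\SL_2(\C)$ be irreducible. The cochain complex of $M$ twisted by the adjoint representation has a Reidemeister torsion $\tau(\rho)$. For a two-bridge knot, March\'e and Yoon \cite{MY} computed this number at the parabolic representations. They found that, up to an explicit factor, it is the handle element $\Omega$ of the Frobenius algebra that governs signatures of TQFT \cite{DM,S2P}. In particular, sums of the form $\sum_\rho(2\tau(\rho))^{g-1}$ are integers.

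Physics predicts that this is a general phenomenon. In the 3d--3d correspondence such a sum is the index of a gauge theory on a surface of genus $g$, so it should be integral for every hyperbolic manifold. See \cite{BGP,GKP} for closed manifolds and \cite{GKY} for manifolds with torus boundary. The prediction is known as the Gang--Kim--Yoon integrality conjecture. It was recently proved for torus knots by Terashima and Yamaguchi \cite{TY}, and for twist knots with the meridian as slope by Tange, Terashima and Yamaguchi \cite{TTY}.

This article proves the conjecture, for $g\ge 1$, for manifolds without closed essential surfaces, and shows that in the closed case this hypothesis cannot be dropped. We call $M$ \emph{small} if it is irreducible and contains no closed essential surface. For closed irreducible manifolds this means non-Haken.

\subsection{About closed manifolds}

Suppose that $M$ is closed. The irreducible characters whose adjoint complex is acyclic are isolated, so they form a finite set which is stable under Galois conjugation. We sum over this set and put
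$$I_g(M)=\sum_\rho\big(2\tau(\rho)\big)^{g-1}\in\Q .$$

\begin{theoremA}\label{thmA}
Let $M$ be closed, let $\rho:\pi_1(M)\to\SL_2(\overline\Q)$ be irreducible, and let $v$ be a finite place at which all traces of $\rho$ are integral.
\begin{enumerate}
\item If $v$ does not divide $2$, then $v(\tau(\rho))\ge0$.
\item If $v$ divides $2$ and $\mathrm H_1(M,\Z/2)=0$, then $v(2\tau(\rho))\ge0$.
\end{enumerate}
Consequently, if $M$ is small then $I_g(M)\in\Z[\frac12]$ for all $g\ge1$. If moreover $\mathrm H_1(M,\Z/2)=0$, then every $2\tau(\rho)$ is an algebraic integer and $I_g(M)\in\Z$ for all $g\ge 1$.
\end{theoremA}

The torsion is a quotient $\Delta_1/(\Delta_0\Delta_2)$ of three determinants. When $\rho$ is close to the trivial representation at $v$, both determinants in the denominator are highly divisible, so integrality of the traces does not visibly help. The theorem says that the numerator always compensates. For Haken manifolds the conclusion is false, and no other universal constant can replace $2$.

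\begin{theoremA}\label{thmB}
For every large enough prime $p$ there is a closed hyperbolic manifold $Y_p$ with $\mathrm H_1(Y_p,\Z/2)=0$, together with an irreducible acyclic representation whose torsion has negative valuation at a place above $p$. In particular $I_g(Y_p)\notin\Z$ for infinitely many $g\ge1$.
\end{theoremA}

\subsection{About knots}

Suppose now that $\partial M$ is a torus, and fix a slope $\gamma$. The torsion $\tau_\gamma$ is normalized with respect to $\gamma$ as in \cite{Porti}. Following \cite{GKY}, set $d_\gamma=1$ if $\gamma$ vanishes in $\mathrm H_1(M,\Z/2)$, and $d_\gamma=2$ otherwise. For generic $c$, put
$$I_g(M,\gamma;c)=\sum_{\tr\rho(\gamma)=c}\big(d_\gamma\tau_\gamma(\rho)\big)^{g-1}\in\Q(c),$$
where the sum runs over the irreducible characters with $\tau_\gamma\neq0$. Let $\Sigma\subset\Z[c]$ be the multiplicative set generated by the minimal polynomials of the numbers $\zeta+\zeta^{-1}$, where $\zeta$ is a root of unity.

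\begin{theoremA}\label{thmC}
Let $M$ be small, with torus boundary and $\mathrm H_1(M,\Z/2)=\Z/2$. Let $g\ge1$.
\begin{enumerate}
\item If $\gamma$ is not a boundary slope, then $I_g(M,\gamma;c)\in\Z[c]$.
\item For every $\gamma$, one has $I_g(M,\gamma;c)\in\Sigma^{-1}\Z[c]$. In particular, for $c=x+x^{-1}$, it expands as a Laurent series in $x$ with integer coefficients.
\end{enumerate}
Without the assumption on $\mathrm H_1(M,\Z/2)$, the same holds after inverting $2$.
\end{theoremA}

The theorem applies to every small knot in $S^3$, hence to all torus knots and all two-bridge knots. The meridian of a small knot is not a boundary slope \cite[Theorem 2.0.3]{CGLS}, so it falls under (1).

\subsection{About TQFTs}

A Frobenius algebra over a ring $B$ is a commutative algebra $R$, finite and locally free over $B$, with a linear form $\epsilon:R\to B$ such that the pairing $\epsilon(ff')$ is unimodular. Its handle element $\Omega$ is defined by $\Tr_{R/B}(f)=\epsilon(\Omega f)$. The associated two-dimensional TQFT gives the value $\epsilon(\Omega^g)\in B$ to a surface of genus $g\ge0$. We consider two situations.
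\begin{enumerate}
\item[(i)] $M$ is a small integral homology sphere and $B=\Z$.
\item[(ii)] $M$ is the exterior of a small knot in $S^3$, $\gamma$ is a meridian and $B=\Z[c,\Delta^{-1}]$. Here $\Delta\in\Z[c]$ is the symmetrized Alexander polynomial evaluated at $x^2$, where $c=x+x^{-1}$.
\end{enumerate}
Let $\calX$ be the $B$-scheme of absolutely irreducible $\SL_2$-characters of $\pi_1(M)$, subject in case (ii) to $\tr\rho(\gamma)=c$.

\begin{theoremA}\label{thmD}
In cases \textup{(i)} and \textup{(ii)}, one has $\calX=\Spec R$, where $R$ is finite, flat and a local complete intersection over $B$. The function $2\tau$ belongs to $R$ and generates the different of $R/B$. If the generic fiber of $\calX$ is reduced, then
$$\epsilon(f)=\sum_\rho\frac{f(\rho)}{2\tau(\rho)}$$
makes $R$ a Frobenius algebra over $B$ with handle element $2\tau$.
\end{theoremA}

Since $\Delta(2)=\pm1$, we may specialize at $c=2$. This gives a Frobenius algebra over $\Z$ whose complex points are the parabolic characters of the knot. For $K(p,q)$, the formula of \cite{MY} reads $2\tau=\pm\Omega^+/(x^*)^2$, where $\Omega^+$ is the handle element of the signed Verlinde algebra $V^+$ and $x^*$ is an explicit unit. So over $\Q$ we recover $V^+$, with its counit rescaled by $\pm(x^*)^2$. Theorem \ref{thmD} explains why the torsion had to be a handle element, and shows that this is not special to two-bridge knots. It also implies that every parabolic representation of a small knot over a finite field lifts to characteristic zero (Corollary \ref{cor:lift}).

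\subsection{About the proofs}

We estimate the torsion at one valuation at a time.
\begin{enumerate}
\item[Step 1:] In a small manifold, Culler--Shalen theory makes the representation integral.
\item[Step 2:] If the lattice can be chosen so that the reduction has only scalar endomorphisms, then $2\tau$ is in general a single determinant, and so is integral.
\item[Step 3:] Otherwise we use the quaternion order spanned by the representation. Its outer derivations produce exactly enough cohomology to cancel both denominators.
\item[Step 4:] For Theorem \ref{thmD}, the same complex governs deformations, and its determinant is a Jacobian.
\end{enumerate}

Step 1 is due to Bass and Culler--Shalen \cite{Bass,CS}, with a refinement from \cite{CCGLS}. The choice of lattice in Step 2 is Ribet's \cite{Ribet}. Step 4 uses Mazur's deformation theory \cite{Mazur} and a theorem of Tate \cite{MR}. Deformation rings of knot group representations have been related to torsion in \cite{KMTT}, and arithmetic properties of character varieties of Dehn fillings are studied in \cite{MM}. Integrality results for the torsion of the tautological representation appear in \cite{DFJ,KN}.

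Several questions remain open here. In genus $0$ we obtain integrality only in the setting of Theorem \ref{thmD}, and we do not address the finer vanishing conjecture of \cite{GKY}; for two-bridge knots see \cite{Yoon,MY}. We have no analogue of Theorem \ref{thmB} with boundary. We do not claim that all irreducible characters of $Y_p$ are acyclic. Finally, we do not interpret the integers $\epsilon(\Omega^g)$ as signatures beyond the two-bridge case.

\section{The torsion as a determinant}

\subsection{Determinant of a complex}

Let $A$ be a commutative ring and let
$$D^0\overset{d^0}\longrightarrow D^1\overset{d^1}\longrightarrow D^2\overset{d^2}\longrightarrow D^3$$
be a complex of based free $A$-modules of finite rank, with Euler characteristic $0$. We say that $D$ is \emph{exact at the ends} if $\mathrm H^0(D\otimes k)=\mathrm H^3(D\otimes k)=0$ for every residue field $k$ of $A$. In that case $d^0$ is split injective and $d^2$ is surjective. So $d^1$ induces a map
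$$\partial:\coker d^0\to\ker d^2$$
between projective modules of the same rank, whose top exterior powers are trivialized by the bases. We set $\det D=\det\partial\in A$. This commutes with base change, and $\mathrm H^1(D\otimes N)=\ker(\partial\otimes N)$ for every $A$-module $N$. Over a field, $\det D$ is non-zero exactly when $D$ is acyclic, and it is then the Reidemeister torsion, in the convention of \cite{MY}.

Throughout, $\calO$ is a complete discrete valuation ring, with fraction field $K$, valuation $v$ and residue field $k$. If $D$ is a based complex over $\calO$ and $D\otimes K$ is acyclic, the Smith normal form gives
\begin{equation}\label{eq:length}
v\big(\det(D\otimes K)\big)=\len\mathrm H^2(D)-\len\mathrm H^1(D)-\len\mathrm H^3(D),
\end{equation}
where $\len$ is the length of an $\calO$-module.

\subsection{Twisted cochains}

Write $\pi=\pi_1(M)$. Fix a cell structure with one vertex on $M$, up to simple homotopy. When $T=\partial M$ is non-empty, we take it to be a subcomplex with one 2-cell and two edges $\gamma,\gamma'$. We order and orient the cells once and for all. This fixes the sign of the torsion simultaneously for all representations, and none of our statements depends on the choice.

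Let $\rho:\pi\to\SL_2(A)$ be a representation. Put $\g=\mathfrak{sl}_2(A)$ and $\g^\vee=\mathfrak{gl}_2(A)/A$. These two $\pi$-modules are dual under $\langle\xi,P\rangle=\tr(\xi P)$. Let $C^i=C^i(M,\g)$ be the twisted cellular cochains. If $M$ is closed, we set $C(\rho)=C^*$. If not, we choose $P\in\g^\vee$ fixed by $\pi_1(T)$, and let $C(\rho)$ be the complex
\begin{gather*}
C^0\longrightarrow C^1\longrightarrow C^2\oplus A\longrightarrow C^3\oplus A,\\
d^1z=\big(dz,\langle z(\gamma),P\rangle\big),\qquad d^2(\xi,a)=\big(d\xi,\langle\xi(T),P\rangle\big).
\end{gather*}
The map $d^0$ sends $y\in\g$ to the cochain $h\mapsto\rho(h)y\rho(h)^{-1}-y$. This formula also makes sense for $y\in\g^\vee$, and still takes values in $\g$. Replacing $C^0=\g$ by $\g^\vee$, we get a second complex $D(\rho)$.

We call a representation over a field \emph{Schur} if its only endomorphisms are the scalars.

\begin{Lemma}\label{lem:ends}
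Let $A=k$ be a field and let $\rho$ be Schur. If $M$ has boundary, assume $P\ne0$.
\begin{enumerate}
\item $\mathrm H^0(D(\rho))=0$.
\item If $(\g^\vee)^\pi=0$, or if $M$ has boundary and $P\notin(\g^\vee)^\pi$, then $\mathrm H^3(D(\rho))=0$.
\item If $\operatorname{char}k\ne2$ or $\Hom(\pi,k)=0$, then $(\g^\vee)^\pi=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The kernel of $d^0$ is the space of endomorphisms modulo scalars, which gives (1).

If $M$ is closed, Poincar\'e duality identifies $\mathrm H^3$ with the coinvariants $\g_\pi$, whose dual is $(\g^\vee)^\pi$. If $M$ has boundary, then $\mathrm H^3(M,\g)=0$, so $\mathrm H^3(D(\rho))$ is the cokernel of
$$\mathrm H^2(M,\g)\to\mathrm H^2(T,\g)=\g_{\pi_1(T)}\overset{P}\longrightarrow k .$$
The cokernel of the first arrow is $\mathrm H^3(M,T,\g)=\g_\pi$. Hence the composition vanishes only if $P$ factors through $\g_\pi$, that is, only if $P$ is invariant. This gives (2).

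Suppose that a matrix $y$ is invariant modulo scalars, so that $\rho(h)y\rho(h)^{-1}=y+e(h)I$. Then $e:\pi\to k$ is a homomorphism, and taking traces gives $2e=0$. Under either assumption of (3) we get $e=0$, so $y$ is scalar.
\end{proof}

Now let $A$ be a field of characteristic $0$ and let $\rho$ be absolutely irreducible. If $M$ has boundary, assume $\rho(\gamma)\neq\pm I$ and let $P$ be a non-zero multiple of the class of $\rho(\gamma)$. By the lemma, $C(\rho)\simeq D(\rho)$ is exact at the ends. We define
$$\tau(\rho)=\det C(\rho),$$
and write $\tau_\gamma$ when we want to record the slope. This number does not change when $P$ is rescaled, because $P$ occurs once in $d^1$ and once in $d^2$. It does not depend on the basis of $\g$, because $\chi(M)=0$. When it is non-zero, it is the usual adjoint torsion \cite{Porti,Porti2}. The natural map $\g\to\g^\vee$ has determinant $2$ in the standard bases, so
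\begin{equation}\label{eq:two}
\det D(\rho)=2\tau(\rho).
\end{equation}

\subsection{Lattices}

The next lemma is the usual consequence of the action on the Bruhat--Tits tree. The characteristics of $K$ and $k$ are arbitrary.

\begin{Lemma}\label{lem:tree}
Let $M$ be small and let $\rho:\pi\to\SL_2(K)$. If $M$ has boundary, assume $\tr\rho(\gamma)\in\calO$. Suppose that $\rho$ is not conjugate in $\GL_2(K)$ into $\SL_2(\calO)$. Then $M$ has boundary, $\gamma$ is a boundary slope, and the eigenvalues of $\rho(\gamma)$ reduce to roots of unity in $k$.
\end{Lemma}
\begin{proof}
The group $\pi$ acts on the tree of $\SL_2(K)$ without inversions and without a fixed vertex. By \cite{CS}, there is an essential surface dual to the action, and it can be chosen closed if $M$ is closed or if $\pi_1(T)$ fixes a vertex. Since $M$ is small, $\pi_1(T)$ must contain a hyperbolic element. We diagonalize this element. Then $\rho(\gamma)=\operatorname{diag}(x,x^{-1})$ with $x\in\calO^\times$. So $\gamma$ fixes the axis pointwise, and $\gamma$ is a boundary slope \cite{CS}.

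For the last claim we repeat the argument of \cite[Section 5]{CCGLS}. Choose an equivariant map from $\widetilde M$ to the tree which is transverse to the midpoints of the edges, and which projects each boundary plane linearly onto its axis. The preimage of the midpoints descends to a two-sided surface in $M$, whose boundary is non-empty and consists of curves of slope $\gamma$. Let $S$ be a component with $n>0$ boundary circles.

The group $\pi_1(S)$ fixes an edge. Orient this edge, and represent it by lattices $L_1\supset L_2$ with $L_1/L_2\simeq k$. The action on $L_1/L_2$ is a character $\chi:\pi_1(S)\to k^\times$, and the orientation of the edge orients $S$. Each circle of $\partial S$ corresponds to a translate of the axis passing through the edge. According to whether the edge follows or opposes the direction of that axis, the oriented circle is conjugate to $\gamma$ or to $\gamma^{-1}$, and the corresponding conjugate of $\gamma$ acts on $L_1/L_2$ by $\bar x$ or by $\bar x^{-1}$. (We exchange $\gamma$ with $\gamma^{-1}$, or $x$ with $x^{-1}$, if necessary.) So $\chi$ takes the value $\bar x$ on every boundary circle. As $\partial S$ is null-homologous in $S$, we get $\bar x^n=1$.
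\end{proof}

\begin{Lemma}\label{lem:ribet}
Let $\rho:\pi\to\SL_2(\calO)$ be absolutely irreducible over $K$. After a finite extension of $K$ and a conjugation, one of the following holds.
\begin{enumerate}
\item[(a)] The reduction $\bar\rho$ is absolutely irreducible, or it is a non-split extension of two distinct characters. In both cases it is Schur.
\item[(b)] All eigenvalues of $\bar\rho$ are $\pm1$, and $\pi$ has a non-abelian nilpotent quotient. This quotient is torsion-free if $\operatorname{char}k=0$, and is a $p$-group if $\operatorname{char}k=p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume that $\bar\rho$ is upper triangular, with diagonal characters $\chi$ and $\chi^{-1}$.

Suppose that $\chi(h)\neq\chi(h)^{-1}$ for some $h$. We follow \cite{Ribet}. By Hensel's lemma we may take $\rho(h)$ diagonal, keeping $\bar\rho$ upper triangular. The upper right entries of $\rho$ generate a non-zero ideal, by irreducibility. After conjugating by a diagonal matrix, they generate $\calO$, while the lower left entries remain in the maximal ideal. This is case (a).

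Otherwise $\chi$ takes values in $\{\pm1\}$, and we lift it to $\calO$. Let $J$ be the set of matrices over $\calO$ whose reduction is strictly upper triangular. Then $\chi\rho$ takes values in the group $1+J$. The subgroups $1+J^r$ form a central series with trivial intersection, whose successive quotients are $k$-vector spaces. Since $\chi\rho$ is not abelian, its image modulo $1+J^r$ is not abelian for large $r$. This is case (b).
\end{proof}

\section{Closed manifolds}

\subsection{Quaternion orders}

The following estimate makes no assumption on the reduction of $\rho$.

\begin{Proposition}\label{prop:quaternion}
Let $M$ be closed, and suppose that $\operatorname{char}K=0$ and $2\in\calO^\times$. If $\rho:\pi\to\SL_2(\calO)$ is absolutely irreducible over $K$, then $v(\tau(\rho))\ge0$.
\end{Proposition}
\begin{proof}
We may assume that $C(\rho)$ is acyclic over $K$. The $\calO$-span $\Lambda$ of $\rho(\pi)$ is a subalgebra of $M_2(\calO)$ of rank $4$. We have $\Lambda=\calO\oplus L$, where $L$ is the set of elements of trace $0$. We compute the torsion from the lattice $L\subset\mathfrak{sl}_2(K)$. Put $F=L\otimes K/\calO$. Acyclicity gives $\mathrm H^{i+1}(M,L)\simeq\mathrm H^i(M,F)$, and duality gives $\mathrm H^3(M,L)\simeq L_\pi$. So \eqref{eq:length} becomes
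\begin{equation}\label{eq:three}
v(\tau(\rho))=\len\mathrm H^1(\pi,F)-\len F^\pi-\len L_\pi .
\end{equation}

Choose a basis $e_1,e_2,e_3$ of $L$ which is orthogonal for the trace form. These elements anticommute. The product $e_1e_2$ has trace $0$ and is orthogonal to $e_1$ and $e_2$, and similarly for the other products. Hence there are non-zero $a_1,a_2,a_3\in\calO$ such that
$$e_2e_3=a_1e_1,\quad e_3e_1=a_2e_2,\quad e_1e_2=a_3e_3,\quad e_i^2=-a_ja_l,$$
where $\{i,j,l\}=\{1,2,3\}$. Set
$$s=v(a_1)+v(a_2)+v(a_3),\qquad m=\sum_{i<j}\min\big(v(a_i),v(a_j)\big).$$

\emph{The denominators.} An element $\sum y_ie_i\in F$ is invariant exactly when it commutes with $\Lambda$. This means that $a_jy_i=0$ for all $j\neq i$. Hence $\len F^\pi=m$.

The elements $hyh^{-1}-y=[h,yh^{-1}]$, for $h\in\rho(\pi)$ and $y\in\Lambda$, span $[\Lambda,\Lambda]$, and scalars $y$ contribute nothing. As $[\Lambda,\Lambda]$ is spanned by the $a_ie_i$, we get $\len L_\pi=s$.

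\emph{The numerator.} Define a linear map $\delta:\Lambda\to\Lambda\otimes K/\calO$ by $\delta(1)=0$ and $\delta(e_i)=\sum_jx_{ij}e_j$, where the $x_{ij}\in K/\calO$ satisfy
\begin{equation}\label{eq:der}
a_ix_{ij}+a_jx_{ji}=0\quad(i\ne j),\qquad a_i(x_{jj}+x_{ll}-x_{ii})=0 .
\end{equation}
We claim that $\delta$ is a derivation. Indeed,
$$\delta(e_1)e_2+e_1\delta(e_2)=-a_1x_{13}e_1-a_2x_{23}e_2+a_3(x_{11}+x_{22})e_3-a_3(a_1x_{12}+a_2x_{21}),$$
and by \eqref{eq:der} this equals $a_3\delta(e_3)=\delta(e_1e_2)$. Exchanging the two factors changes the sign of the three vector terms, as required. Moreover
$$\delta(e_1)e_1+e_1\delta(e_1)=-2a_2a_3x_{11}=0,$$
because $2x_{11}=(x_{11}+x_{22}-x_{33})+(x_{11}+x_{33}-x_{22})$. The other products follow by cyclic permutation.

It follows that $z(h)=\delta(\rho(h))\rho(h)^{-1}$ is a cocycle on $\pi$. It takes values in $F$. To see this, write $\rho(h)=t+y$ with $t\in\calO$ and $y\in L$. Then $\rho(h)^{-1}=t-y$, and
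$$\tr z(h)=-\tr(\delta(y)y)=-\delta(y)y-y\delta(y)=-\delta(y^2)=0,$$
since $y^2\in\calO$. As $\rho(\pi)$ spans $\Lambda$, the cocycle $z$ is a coboundary only if $\delta$ is the commutator with an element of $F$. So $\mathrm H^1(\pi,F)$ contains the quotient of the module of solutions of \eqref{eq:der} by these inner derivations.

We compute the length of this quotient. The three linear forms $x_{jj}+x_{ll}-x_{ii}$ have determinant $\pm4$, which is a unit, so the diagonal entries contribute $s$. Inner derivations have zero diagonal. The commutator with $ye_3$ has $(x_{12},x_{21})=2y(a_2,-a_1)$, and all its other entries vanish. The solutions of $a_1x_{12}+a_2x_{21}=0$, modulo these, form a module of length $\min(v(a_1),v(a_2))$. The same holds for the other two pairs. Therefore
$$\len\mathrm H^1(\pi,F)\ge s+m,$$
and \eqref{eq:three} gives $v(\tau(\rho))\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

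Let $K$ be the completion at $v$ of a number field over which $\rho$ is defined. As $\rho$ is irreducible with integral traces, the $\calO$-span of its image is finitely generated. So $\rho$ preserves a lattice, and we may assume that it takes values in $\SL_2(\calO)$. Part (1) is then Proposition \ref{prop:quaternion}.

For part (2), note that $\pi$ has no non-trivial quotient which is a finite $2$-group. So we are in case (a) of Lemma \ref{lem:ribet}. Moreover $\Hom(\pi,k)=0$. By Lemma \ref{lem:ends}, the complex $D(\rho)$ is exact at the ends over $\calO$. Hence $2\tau(\rho)=\det D(\rho)$ lies in $\calO$.

If $M$ is small, Lemma \ref{lem:tree} shows that the traces are integral at every finite place. So $I_g(M)$ is a rational number and a sum of elements integral over $\Z[\frac12]$, or over $\Z$ when $\mathrm H_1(M,\Z/2)=0$. \qed

\subsection{Proof of Theorem \ref{thmB}}

Let $E$ be the exterior of the figure-eight knot, with meridian $\mu$ and longitude $\lambda$. It fibers over the circle, with fiber a once-punctured torus $S$. Let $E_n$ be its $n$-fold cyclic cover, with peripheral basis $\mu^n,\lambda$. For a prime $p\geq5$, let $Y_p$ be the Dehn filling of $E_{4p}$ along
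$$\gamma=\mu^{4p}\lambda^p=(\mu^4\lambda)^p .$$
This curve is primitive in $\partial E_{4p}$, and $\lambda$ is isotopic to the core of the filling.

The manifold $Y_p$ is a cyclic cover of the orbifold filling $E(4p,p)$. So it is hyperbolic for large $p$, by Thurston's Dehn filling theorem \cite{Thurston}. Its first homology is the cokernel of $\varphi^{4p}-1$, where $\varphi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Modulo $2$, the matrix $\varphi^{4p}$ has order $3$ and no fixed vector. Hence $\mathrm H_1(Y_p,\Z/2)=0$.

We use the following standard formulas; see \cite{CCGLS} for the first and \cite{Porti,Porti2,Dubois} for the others. Let $m$ and $l$ be the eigenvalues of $\rho(\mu)$ and $\rho(\lambda)$ on a common eigenvector, and put $y=m^2$.
\begin{itemize}
\item[-] The non-abelian representations of $\pi_1(E)$ sweep out the curve
$$l+l^{-1}=y^2-y-2-y^{-1}+y^{-2}.$$
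\item[-] The monodromy of $E$ acts on $\mathrm H^1(S,\mathfrak{sl}_2)$ with eigenvalues $1,\theta,\theta^{-1}$, where $2-\theta-\theta^{-1}=\pm(2y+2y^{-1}-1)$. The torsion of $E_n$ is $\tau_\lambda=\pm(2-\theta^n-\theta^{-n})$.
\item[-] If $x$ is the eigenvalue of $\gamma$, then $\tau_\gamma=\pm\tau_\lambda\,d\log x/d\log l$.
\item[-] If $\rho(\gamma)=I$, $\tau_\gamma\neq0$ and $l\neq\pm1$, then $\rho$ is acyclic on the filled manifold, with torsion $\pm\tau_\gamma/(l-l^{-1})^2$.
\end{itemize}

Put $t=y^2l$, so that $x=t^p$. In the coordinates $(t,y)$ the curve is
$$G(t,y)=(1-t^{-1})y^2-y-2-y^{-1}+(1-t)y^{-2}=0 .$$
Let $t$ be a primitive $p$-th root of unity. Let $v$ be a valuation of $\overline\Q$ above $p$, normalized by $v(1-t)=1$, so that $v(p)=p-1$. The Newton polygon of $G(t,\cdot)$ shows that it has a root $y$ with $v(y)=-1$, and that $(1-t^{-1})y$ reduces to $1$. The corresponding representation $\rho$ sends $\gamma$ to $I$, so it induces a representation of $\pi_1(Y_p)$. We have $v(l)=2$, hence $\tr\rho(\lambda)\ne2$. As $\lambda$ is a commutator in $\pi_1(S)$, this representation is irreducible.

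We now compute valuations. First $v(\theta+\theta^{-1})=-1$, so $v(\tau_\lambda)=-4p$ on $E_{4p}$. Next,
$$v(t\,\partial_tG)=v(t^{-1}y^2-ty^{-2})=-2,\qquad v(y\,\partial_yG)=-1 ,$$
because the dominant part of $y\,\partial_yG$ is $y\big(2(1-t^{-1})y-1\big)$. So $d\log t/d\log y$ has valuation $1$. It follows that $d\log l/d\log y=d\log t/d\log y-2$ is a unit, and that $d\log x/d\log l$ has valuation $(p-1)+1=p$. Finally $v((l-l^{-1})^2)=-4$. Thus $\rho$ is acyclic on $Y_p$, and
$$v(\tau(\rho))=-4p+p+4=4-3p<0 .$$

Consider the generating series
$$\sum_{g\ge1}I_g(Y_p)w^{g-1}=\sum_{\rho'}\frac1{1-2\tau(\rho')w}.$$
The terms with a common pole are equal, so they do not cancel. The series therefore has a pole in the open $p$-adic unit disc, and its coefficients are $p$-adically unbounded. \qed

\section{Manifolds with torus boundary}

In this section we prove Theorem \ref{thmC}. Since $M$ is small, it contains no closed non-separating surface, so $b_1(M)=1$.

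\subsection{Reduction to one valuation}

Let $B=\Z[c]$ in case (1) and $B=\Sigma^{-1}\Z[c]$ in case (2). Consider the irreducible characters over $\overline{\Q(c)}$ with $\tr\rho(\gamma)=c$ and $\tau_\gamma\ne0$. They are isolated, so they form a finite Galois-stable set, and $I_g$ is the sum over this set. It is enough to show that each $d_\gamma\tau_\gamma(\rho)$ is integral over $B$.

The ring $B$ is factorial, so integrality can be tested at the valuations above its primes of height one. Fix such a valuation $v$, and a complete field $K$ over which $\rho$ and an eigenvalue $x$ of $\rho(\gamma)$ are defined. Then $x\in\calO^\times$, and there are two possibilities.
\begin{itemize}
\item[-] The prime is generated by a prime number $p$. Then $\operatorname{char}k=p$ and $\bar x$ is transcendental over $\mathbb F_p$.
\item[-] The prime is generated by a primitive irreducible polynomial. Then $\operatorname{char}k=0$. In case (2), $\bar x$ is not a root of unity, by the definition of $\Sigma$.
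\end{itemize}
In all cases Lemma \ref{lem:tree} allows us to assume that $\rho$ takes values in $\SL_2(\calO)$.

Case (b) of Lemma \ref{lem:ribet} cannot occur. If $\operatorname{char}k=p$, this is because $\bar x\ne\pm1$. If $\operatorname{char}k=0$, it is because a finitely generated torsion-free nilpotent group with $b_1\le1$ is abelian. So we may assume that $\bar\rho$ is Schur. We choose $P\in\g^\vee$ proportional to $\rho(\gamma)$ over $K$, with non-zero reduction $\bar P$.

If $\operatorname{char}k\neq2$, Lemma \ref{lem:ends} shows that $D(\rho)$ is exact at the ends over $\calO$. So $2\tau_\gamma(\rho)\in\calO$, and hence $\tau_\gamma(\rho)\in\calO$. This already proves the theorem after inverting $2$.

\subsection{The prime 2}

Suppose that $\operatorname{char}k=2$ and $\mathrm H_1(M,\Z/2)=\Z/2$. Let $e:\pi\to\Z/2$ be the non-trivial homomorphism. The matrix $\bar\rho(\gamma)$ has distinct eigenvalues, so $\bar P$ is a non-zero multiple of its class.

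\begin{Lemma}\label{lem:dihedral}
The element $\bar P$ is not fixed by $\pi$.
\end{Lemma}
\begin{proof}
Suppose that it is. Then $\bar\rho(\pi)$ normalizes the algebra $k[\bar\rho(\gamma)]$, and so permutes the two eigenlines of $\bar\rho(\gamma)$. As $\bar\rho$ is Schur, this permutation action is non-trivial, so it is given by $e$. The action of $\ker e$ on one eigenline is a character which is inverted by the deck involution, and which has infinite order on $\gamma$. Hence $\mathrm H^1(M,\Z_e)$ has positive rank, where $\Z_e$ denotes the integers twisted by $e$.

On the other hand, $\mathrm H^0(M,\Z_e)=0$ and $\mathrm H^0(M,\Z/2)=\Z/2$, so $\mathrm H^1(M,\Z_e)$ has non-trivial $2$-torsion. Its reduction modulo $2$ therefore has dimension at least $2$. But this reduction embeds in $\mathrm H^1(M,\Z/2)=\Z/2$, a contradiction.
\end{proof}

By Lemma \ref{lem:ends}, the complex $D(\rho)$ is again exact at the ends, and $2\tau_\gamma(\rho)\in\calO$. This settles the case $d_\gamma=2$.

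Suppose that $d_\gamma=1$, that is, $e(\gamma)=0$. Over $\calO/2\calO$ the identity matrix has trace zero, so $z(h)=e(h)I$ is a cocycle in $D(\rho)\otimes\calO/2\calO$. We claim that its reduction over $k$ is not a coboundary. Otherwise there is a non-scalar matrix $y$ with
$$\bar\rho(h)y\bar\rho(h)^{-1}=y+e(h)I\quad\text{for all }h\in\pi.$$
This matrix commutes with $\bar\rho(\gamma)$, so its class is a non-zero multiple of $\bar P$. This contradicts Lemma \ref{lem:dihedral}.

Hence, modulo $2$, the square matrix $\partial$ annihilates a vector which is part of a basis. So $\det\partial=2\tau_\gamma(\rho)$ lies in $2\calO$, and $\tau_\gamma(\rho)\in\calO$.

Finally, every element of $\Sigma$ is monic in $c$, so it is invertible in $\Z((x))$. This completes the proof of Theorem \ref{thmC}. \qed

\section{The Frobenius algebra of a small manifold}

We place ourselves in case (i) or (ii), and prove Theorem \ref{thmD}. Let $\widetilde\calX$ be the $B$-scheme of absolutely irreducible representations $\pi\to\SL_2$, with $\tr\rho(\gamma)=c$ in case (ii). It is a $\PGL_2$-torsor over $\calX$, and $\calX$ is an open subscheme of an affine scheme of finite type over $B$ \cite{Nakamoto}.

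\subsection{Finiteness}

\begin{Lemma}\label{lem:finite}
The scheme $\calX$ is finite over $B$.
\end{Lemma}
\begin{proof}
As $\calX$ is quasi-affine, it suffices to show that it is proper over $B$. We check the valuative criterion, for which we may use complete discrete valuation rings and take finite extensions. So let $\calO$ be such a ring over $B$, and let $\rho\in\widetilde\calX(K)$. The meridian of a small knot is not a boundary slope. Hence, by Lemma \ref{lem:tree}, we may assume that $\rho$ takes values in $\SL_2(\calO)$. We must show that $\bar\rho$ is absolutely irreducible.

The abelianization of $\pi$ is cyclic, so all nilpotent quotients of $\pi$ are cyclic. This excludes case (b) of Lemma \ref{lem:ribet}. It remains to exclude a non-split extension of distinct characters. In case (i) there is no non-trivial character. In case (ii), such an extension gives a non-zero class in $\mathrm H^1(\pi,k)$, with $\pi$ acting through the character $\gamma\mapsto\bar x^{\pm2}\neq1$. Then $\bar x^2$ is a root of the Alexander polynomial in $k$. This is impossible, because $\Delta$ is invertible in $B$.
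\end{proof}

So $\calX=\Spec R$ with $R$ finite over $B$.

\subsection{Deformations}

Consider the complex $D$ of the universal representation over $\widetilde\calX$. In case (ii) we take for $P$ the class of $\rho(\gamma)$. The conjugates of $\gamma$ generate $\pi$. So at every point of $\widetilde\calX$, the element $P$ is neither zero nor fixed by $\pi$, since otherwise the representation would be abelian. In case (i) we have $\Hom(\pi,k)=0$ for every field $k$. By Lemma \ref{lem:ends}, $D$ is exact at the ends in both cases. Its determinant is invariant under $\PGL_2$, so it defines an element of $R$. In accordance with \eqref{eq:two}, we denote it by $2\tau$.

A first-order deformation of $\rho$ has the form $h\mapsto(1+z(h))\rho(h)$, where $z$ is a cocycle with values in $\g$. It changes $\tr\rho(\gamma)$ by $\langle z(\gamma),P\rangle$, and the Lie algebra of $\PGL_2$ is $\g^\vee$. Hence, after pulling back to $\widetilde\calX$, we have for every module $N$
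$$\Hom(\Omega^1_{R/B},N)=\mathrm H^1(D\otimes N)=\ker(\partial\otimes N).$$
Thus $\Omega^1_{R/B}$ is locally presented by the transpose of $\partial$, and its Fitting ideal is
\begin{equation}\label{eq:fitting}
\operatorname{Fitt}_0(\Omega^1_{R/B})=2\tau\cdot R .
\end{equation}

Fix a closed point of $\calX$. Its residue field $k$ is finite, so the point comes from a representation $\bar\rho$ over $k$. Let $B'$ be the unramified extension with residue field $k$ of the completion of $B$ at the image of the point, and let $R'$ be the completed local ring of $R$ at the point.

\begin{Lemma}\label{lem:lci}
One has $R'\simeq B'[[t_1,\ldots,t_r]]/(f_1,\ldots,f_r)$, and $R'$ is flat over $B'$.
\end{Lemma}
\begin{proof}
The ring $R'$ represents the deformations of $\bar\rho$ over $B'$, with the trace condition in case (ii). Its relative tangent space is $\mathrm H^1(D(\bar\rho))$, of dimension $r$, say. By the argument of \cite[Section 1.6]{Mazur}, the number of relations is at most the dimension of any space containing the obstructions to lifting. We check that $\mathrm H^2(D(\bar\rho))$ is such a space.

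Let $A'\to A$ be a small extension of Artinian $B'$-algebras, with kernel $\mathfrak a$, and let $\rho$ be a deformation over $A$. Lift the images of the edges to $\SL_2(A')$. The 2-cells measure the failure of the relations by a cocycle $\xi\in C^2(M,\g)\otimes\mathfrak a$. In case (ii) there is also the defect $a\in\mathfrak a$ of the trace condition. Changing the lifts changes $\xi$, or the pair $(\xi,a)$, by an arbitrary element in the image of $d^1$.

It remains to see that $\langle\xi(T),P\rangle=0$ in case (ii). Let $u$ and $u'$ be the lifts attached to $\gamma$ and $\gamma'$. Then $uu'u^{-1}u'^{-1}=1+\xi(T)$, that is,
$$(1+\xi(T))\,u'uu'^{-1}=u.$$
Taking traces gives $\tr(\xi(T)\bar\rho(\gamma))=0$, as required.

Since $D(\bar\rho)$ is exact at the ends and has Euler characteristic $0$, its second cohomology has dimension $r$. So $r$ relations suffice. By Lemma \ref{lem:finite}, they cut out a zero-dimensional scheme in $k[[t_1,\dots,t_r]]$. They therefore form a regular sequence there, and $R'$ is flat over $B'$.
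\end{proof}

\subsection{Proof of Theorem \ref{thmD}}

Lemmas \ref{lem:finite} and \ref{lem:lci} show that $R$ is a finite flat local complete intersection over $B$. We apply Tate's theorem \cite[Appendix]{MR} to the presentation in Lemma \ref{lem:lci}. It states that $\Hom_{B'}(R',B')$ is a free $R'$-module of rank one, with a generator $\epsilon'$ such that
$$\Tr_{R'/B'}(f)=\epsilon'(Jf),\qquad J=\det(\partial f_i/\partial t_j).$$
So $J$ generates the different. It also generates $\operatorname{Fitt}_0(\Omega^1_{R'/B'})$, hence $JR'=2\tau R'$ by \eqref{eq:fitting}.

Suppose that the generic fiber is reduced. It is then \'etale, so $2\tau$ is invertible on it, and by flatness $2\tau$ is not a zero divisor. Therefore $J$ is a unit multiple of $2\tau$ in $R'$. The form $\epsilon(f)=\Tr(f/2\tau)$ is thus a generator of $\Hom_{B'}(R',B')$. This holds at every closed point, so $\epsilon$ takes values in $B$ and generates $\Hom_B(R,B)$. In other words, the pairing $\epsilon(ff')$ is unimodular. By construction $\Tr_{R/B}(f)=\epsilon(2\tau f)$, so the handle element is $2\tau$. \qed

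\subsection{Back to parabolic representations}

Let $R_0=R$ in case (i), and $R_0=R/(c-2)$ in case (ii). In the second case, $R_0$ is the ring of irreducible parabolic characters over $\Z$.

\begin{Corollary}\label{cor:lift}
The ring $R_0$ is a free $\Z$-module of finite rank. Hence, for a small homology sphere or a small knot:
\begin{enumerate}
\item Every irreducible representation in $\SL_2(\overline{\mathbb F}_p)$, parabolic in the case of a knot, is the reduction of such a representation in $\SL_2(\overline\Z_p)$.
\item The number of their characters, counted with multiplicity, is the same for every $p$ as over $\C$.
\item The discriminant of $R_0$ is $\pm\mathrm N_{R_0/\Z}(2\tau)$, provided that the generic fiber of $\calX$ is reduced.
\end{enumerate}
\end{Corollary}
\begin{proof}
The ring $R_0$ is finite and flat over $\Z$, by base change. This gives (2). It also gives (1), because $\widetilde\calX\to\calX$ is smooth. For (3), the trace form of $R_0$ is the unimodular form $\epsilon(ff')$ composed with multiplication by $2\tau$.
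\end{proof}

For two-bridge knots, (2) reflects the fact that the Riley polynomial is monic, and its discriminant is known to be odd \cite{Riley}. For the figure-eight knot and its meridian one has $(2\tau)^2=(c^2-1)(c^2-5)$. At $c=2$ this gives $2\tau=\pm\sqrt{-3}$, a generator of the different of $\Z[e^{2i\pi/3}]$.

\end{document}
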